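# Autocovariances of level spacings from the passage times of a diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Riser, Tian and Kanzieper expressed the power spectrum of level spacings in the ${\rm Sine}_2$ process through a fifth Painlevé transcendent, and deduced from it the first corrections to Dyson's law $\delta I_k\approx-1/\beta\pi^2k^2$ for the spacing autocovariances. We give a short proof of both results that needs no asymptotic analysis of Toeplitz determinants or Painlevé functions. The distance from a level to its $k$-th neighbor is distributed as the time at which a one-dimensional diffusion crosses the integer $k$. After centering, these times form a martingale, and the autocovariances follow from Itô's formula and Taylor's theorem. The same argument covers every $\beta>0$.

***Introduction.***—The ${\rm Sine}_\beta$ process, the bulk limit of Dyson's ensembles [1,2], is the standard model for unfolded spectra of chaotic quantum systems [3]. We normalize this simple stationary point process to unit density. Two kinds of statistics will concern us.

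(i) *Counting* statistics ignore the labels of the levels. Let $\mathcal N(t)$ be the number of levels in $(0,t]$, and put
$$\Sigma^2(t)={\rm var}\,\mathcal N(t),\qquad \Phi(t;z)=\mathbb E\,z^{\mathcal N(t)}.$$
For $\beta=2$ both are classical. The Dyson–Mehta formula [1] reads
$$\Sigma^2(t)=\frac{1}{\pi^2}\big(\log(2\pi t)+\gamma+1\big)+o(1),\qquad t\to\infty,\tag{1}$$
where $\gamma$ is Euler's constant. The theorem of Jimbo, Miwa, Môri and Sato [2,4] gives
$$\Phi(t;1-\zeta)=\exp\left(\int_0^{2\pi t}\sigma_0(x;\zeta)\frac{dx}{x}\right),\tag{2}$$
where $\sigma_0$ is the solution, analytic at $x=0$, of
$$\begin{gathered}(x\sigma_0'')^2+(x\sigma_0'-\sigma_0)\big[x\sigma_0'-\sigma_0+4(\sigma_0')^2\big]=0,\\ \sigma_0=-\frac{\zeta x}{2\pi}-\Big(\frac{\zeta x}{2\pi}\Big)^2+O(x^3).\end{gathered}$$
If $\sigma_0$ has poles on the path, as it does for $\zeta=2$, the exponential is continued analytically in $t$.

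(ii) *Ordered* statistics refer to individual levels. View the spectrum from a typical level, that is, under the Palm measure, and write $0=\lambda_0<\lambda_1<\cdots$ for this level and its successors. The spacings $s_j=\lambda_j-\lambda_{j-1}$ form a stationary sequence with mean one. Their autocovariances and power spectrum are
$$\delta I_k={\rm cov}(s_j,s_{j+k}),\qquad S^{\rm sp}_\infty(\omega)=\lim_{n\to\infty}\frac1n\sum_{\ell,m=1}^n\delta I_{|\ell-m|}\,e^{i\omega(\ell-m)}.$$

***From spacing correlations to level variances.***—Let $\Delta^2c_k=c_{k+1}-2c_k+c_{k-1}$. Stationarity of the spacings gives
$$\delta I_k=\tfrac12\Delta^2\,{\rm var}\,\lambda_k,\qquad k\ge1.\tag{3}$$
Dyson conjectured that $\delta I_k\approx-1/\beta\pi^2k^2$ for large $k$, see Ref. [5]. French, Mello and Pandey [6] explained this law by the heuristic relation ${\rm var}\,\lambda_k\approx\Sigma^2(k)-1/6$. The obstacle to a proof along these lines is that Eq. (3) cancels the leading terms, so the error in the relation must be controlled very finely.

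For $\beta=2$, Riser, Tian and Kanzieper [7] obtained the exact formula
$$S^{\rm sp}_\infty(\omega)=\frac1\pi\,{\rm Re}\int_0^\infty d\lambda\,\exp\left(\int_0^\lambda\sigma_0(x;1-e^{i\omega})\frac{dx}{x}\right)\tag{4}$$
and, by Fourier inversion, the expansion
$$\delta I_k=-\frac1{2\pi^2k^2}-\frac{3}{2\pi^4k^4}\Big(\log(2\pi k)+\gamma-\frac{11}6\Big)+o(k^{-4}).\tag{5}$$
Forrester and Witte [8] extended the power spectrum formalism to $\beta=1$ and $4$. Tian, Riser and Kanzieper [9] used it to prove the "$1/6$" relation for $\beta=2$, and conjectured that relation for $\beta=1$ and $4$.

***Motivation.***—The derivation in Ref. [7] takes two results from Ref. [10]: the large-$N$ limit of the ${\rm CUE}(N)$ power spectrum, and its expansion at small frequencies. These rest on uniform asymptotics of Toeplitz determinants with merging singularities [11]. The derivation also uses an a priori decay of $\delta I_k$ and control of four derivatives of the power spectrum throughout $(0,\pi]$.

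None of this is needed. Equation (3) involves only the law of one $\lambda_k$ at a time, so we may replace $(\lambda_k)$ by any sequence with the same marginals. We shall find such a sequence with *uncorrelated* increments. Its $k$-th increment has variance close to $2/\beta\pi^2k$, and half the difference of two consecutive variances gives Dyson's law. Computing this variance more precisely gives the corrections.

***Main results and discussion.***—Throughout, $\kappa=1/\beta\pi^2$.

**Theorem.** *Let $\beta>0$.*

*(a) For $0<\omega\le\pi$,*
$$S^{\rm sp}_\infty(\omega)=\sum_{k\in\mathbb Z}\delta I_{|k|}e^{i\omega k}=2\,{\rm Re}\int_0^\infty\Phi(t;e^{i\omega})\,dt.\tag{6}$$
*The series converges absolutely, and the integral converges as an improper integral.*

*(b) As $k\to\infty$,*
$$\delta I_k=-\frac{\kappa}{k^2}-\frac{3\kappa}{k^4}\left[\Sigma^2(k)-\frac{5\kappa}{3}-\frac1{2\pi^2}\Big(1+\frac2\beta\Big)^2\right]+o(k^{-4}).\tag{7}$$

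Take $\beta=2$. Substituting Eq. (2) into Eq. (6), with $\lambda=2\pi t$, gives Eq. (4). By Eq. (1), the bracket in Eq. (7) equals
$$\frac1{\pi^2}\Big(\log(2\pi k)+\gamma+1-\frac56-2\Big)+o(1),$$
which gives Eq. (5). This is our only use of Eqs. (1) and (2) in proving the results of Ref. [7].

Apart from textbook probability, the proof of the theorem uses only the construction of ${\rm Sine}_\beta$ by Killip and Stoiciu (Ref. [12], Secs. 1 and 4; see also Ref. [13], Sec. 8). It can be stated as follows. Let $B_1,B_2$ be independent Brownian motions. For each real $x$, the equation
$$d\Psi=x\,dt+\frac{2}{\sqrt{\beta t}}\,{\rm Im}\big[(e^{i\Psi}-1)(dB_1+i\,dB_2)\big],\qquad\Psi(0;x)=0,$$
has a unique solution with $x\Psi(t;x)\ge0$ and $\mathbb E\Psi(t;x)=xt$. At density $1/2\pi$, the point process is the preimage, under the nondecreasing function $x\mapsto\Psi(1;x)$, of an independent uniform translate of $2\pi\mathbb Z$.

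Several of our tools are borrowed. The one-way passage of the phase through multiples of $2\pi$ appears in Valkó and Virág [14], and passage times of such diffusions were used in Ref. [15]. Averaging over the rotating phase goes back, in this setting, to Killip [16]; we implement it with the usual correctors of stochastic averaging. Qu and Valkó [17] apply Itô's formula to Fourier modes of a related phase to study pair correlations. The Palm measure is described in Ref. [18], and Nikeghbali [19] studies the laws of the $\lambda_k$ through the stochastic sine equation, with different aims. To our knowledge, the martingale computation of $\delta I_k$ below is new, as is Eq. (7) for $\beta\ne2$.

***Eigenlevels as passage times.***—Put $\psi_t=\Psi(t;2\pi)/2\pi\ge0$. Then $\psi_t=t+M_t$, where $M$ is a continuous martingale with $M_0=0$ and
$$dM_t=\sqrt{2a(\psi_t)/t}\;dW_t,\qquad a(y)=\kappa(1-\cos2\pi y),$$
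for a Brownian motion $W$. By Brownian scaling and uniqueness, $\Psi(1;2\pi t)$ has the law of $\Psi(t;2\pi)$. Hence, for each $t$,
$$\mathcal N(t)\overset{\rm law}=\lfloor\psi_t+U\rfloor,\tag{8}$$
with $U$ uniform on $[0,1]$ and independent of $\psi$. Note that averaging $f(\lfloor y+U\rfloor)$ over $U$ gives the linear interpolation of $f$ between the integers.

Let $T_k$ be the first time at which $\psi_t=k$, so that $T_0=0$. We need four facts. Below, $p,q\ge2$ are arbitrary, and constants may depend on these and on the other fixed parameters.

(i) *Each integer is crossed once, and $T_k$ is close to $k$.* Let $k\ge1$. After time $T_k$, the process $\eta=\psi-k$ solves $d\eta=dt+\eta\,dY$, where $dY=\eta^{-1}\sqrt{2a(\eta)/t}\,dW$. The integrand, taken to be zero at $\eta=0$, is bounded by $C/\sqrt t$. With $Z=\exp(Y-[Y]/2)$, where $[Y]$ is the quadratic variation, we get $\eta_t=Z_t\int_{T_k}^tZ_r^{-1}dr>0$ for $t>T_k$. Therefore
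$$\{T_k\le t\}=\{\psi_t\ge k\}.\tag{9}$$

Since $a(y)\le C\min(1,y)$ for $y\ge0$ and $\mathbb E\psi_r=r$, we have $\|a(\psi_r)\|_p\le C\min(1,r^{1/p})$. Apply Minkowski's inequality to $[M]_t=\int_0^t2a(\psi_r)\,dr/r$, and then the Burkholder–Davis–Gundy (BDG) inequality. This gives
$$\|[M]_t\|_p+\|M_t\|_p^2\le C\log(2+t).\tag{10}$$
By Eq. (9), $T_k>k+x$ forces $M_{k+x}<-x$, and $T_k<k-x$ forces $M_{k-x}\ge x$. Thus $\mathbb P(|T_k-k|>x)\le Cx^{-q}\log^{q/2}(2+k+x)$, and so
$$\|T_k-k\|_p^2\le C\log(2+k),\qquad\mathbb P(T_k<k/2)=O(k^{-q}).\tag{11}$$

(ii) *For each $k$, the variables $T_k$ and $\lambda_k$ have the same law.* The number of levels in $(0,t]$ whose $k$-th successor also lies in $(0,t]$ is $(\mathcal N(t)-k)_+$. By Campbell's formula, its mean is $\int_0^t\mathbb P(\lambda_k\le t-x)\,dx=\mathbb E(t-\lambda_k)_+$. On the other hand, Eq. (9) gives $(\psi_t-k)_+=\psi_t-\psi_{t\wedge T_k}$. Using Eq. (8) and then optional stopping, we find
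$$\mathbb E(t-\lambda_k)_+=\mathbb E(\mathcal N(t)-k)_+=\mathbb E(\psi_t-k)_+=\mathbb E(t-T_k)_+.\tag{12}$$
Taking right derivatives in $t$ proves the claim. In particular, $\lambda_k$ has moments of all orders.

(iii) *The phase equidistributes.* Fix a real $\nu\ne0$ and put $\varphi(t)=\mathbb Ee^{i\nu M_t}$. By Itô's formula,
$$\varphi'(t)=-\frac{\nu^2}{t}\,\mathbb E\big[a(t+M_t)e^{i\nu M_t}\big].$$
Integrate over $[n,n+1]$, replacing $1/t$ by $1/n$ and $M_t$ by $M_n$. Since $\mathbb E|M_t-M_n|=O(n^{-1/2})$ there, and $a$ has mean $\kappa$, we obtain
$$\varphi(n+1)=(1-\kappa\nu^2/n)\,\varphi(n)+O(n^{-3/2}).$$
The errors are summable while $\sum1/n$ diverges, so $\varphi(n)\to0$. As $\varphi'(t)=O(1/t)$, it follows that $\mathbb Ee^{i\nu\psi_t}\to0$.

Now let $f$ be continuous, with $f(y+1)=e^{i\omega}f(y)$. Approximating $e^{-i\omega y}f(y)$ uniformly by trigonometric polynomials gives
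$$\lim_{t\to\infty}\mathbb Ef(\psi_t)=\begin{cases}\int_0^1f(y)\,dy,&\omega=0,\\[2pt] 0,&0<\omega\le\pi.\end{cases}\tag{13}$$

(iv) *Integration by parts gains a factor $1/t$.* Let $F$ be $C^1$ on $[0,\infty)$ and $C^2$ on each closed cell $[k,k+1]$. By Eq. (9), the phase visits these cells in order. Itô's formula, applied in each cell, gives
$$\frac{F'(\psi_t)}{t^m}\,dt=d\Big[\frac{F(\psi_t)}{t^m}\Big]+\frac{(mF-aF'')(\psi_t)}{t^{m+1}}\,dt-\frac{F'(\psi_t)}{t^m}\,dM_t.\tag{14}$$
If $m\ge0$ and $F'$ is bounded, the last term has zero conditional mean when integrated between two integrable stopping times in $[1,\infty)$.

***Derivation of the first result.***—We evaluate the integral in Eq. (6) inside the unit disk and then pass to the circle. Fix $\omega\in(0,\pi]$ and let $z=\rho e^{i\omega}$ with $\frac12\le\rho\le1$.

(i) *Inside the disk.* This step is an integrated form of the classical relation between counting probabilities and spacing distributions [1]. By Eq. (12) and $\mathbb E\lambda_k=k$,
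$$\begin{aligned}\mathbb P(\mathcal N(t)=k)&=\Delta^2\,\mathbb E(\mathcal N(t)-k)_+=\Delta^2\,\mathbb E(\lambda_k-t)_+,\qquad k\ge1,\\ \mathbb P(\mathcal N(t)=0)&=1-t+\mathbb E(\mathcal N(t)-1)_+=\mathbb E(\lambda_1-t)_+.\end{aligned}$$
Their integrals over $t>0$ are $\frac12\Delta^2\mathbb E\lambda_k^2=1+\delta I_k$ and $\frac12\mathbb E\lambda_1^2=\frac12(1+\delta I_0)$, respectively. Since $|\delta I_k|\le\delta I_0$, Fubini's theorem gives, for $\rho<1$,
$$2\int_0^\infty\Phi(t;z)\,dt=\frac{1+z}{1-z}+\delta I_0+2\sum_{k\ge1}\delta I_kz^k.\tag{15}$$

(ii) *Continuity up to the circle.* By Eq. (8), $\Phi(t;z)=\mathbb E\chi(\psi_t)$, where $\chi$ is the linear interpolation of $n\mapsto z^n$. A continuous function with $f(y+1)=zf(y)$ has the antiderivative $(z-1)^{-1}\int_y^{y+1}f$, which obeys the same relation. Let $F$ and $G$ be these antiderivatives of $\chi$ and $-a\chi'$, respectively. The function $a\chi'$ is continuous because $a$ vanishes at the integers.

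Apply Eq. (14) to $F$ with $m=0$, and to $G$ with $m=1$:
$$\int_1^R\Phi(t;z)\,dt=\mathbb E\Big[F(\psi_t)+\frac{G(\psi_t)}t\Big]_{t=1}^{t=R}+\int_1^R\mathbb E(G-aG'')(\psi_t)\,\frac{dt}{t^2}.$$
The functions $F$, $G$ and their first two derivatives are bounded uniformly in $y\ge0$ and $\rho$, and are continuous in $\rho$.

Moreover, $\mathbb EF(\psi_R)\to0$ as $R\to\infty$. For $\rho=1$ this is Eq. (13). For $\rho<1$ it holds because $F(y)\to0$ as $y\to\infty$ and $\psi_R\to\infty$ in probability. Thus $\int_0^\infty\Phi(t;z)\,dt$ converges for every $\rho\in[\frac12,1]$. By dominated convergence, it is continuous in $\rho$.

(iii) *The limit.* Part (b), whose proof below does not use part (a), gives $\delta I_k=O(k^{-2})$; here $\Sigma^2(k)=O(\log k)$ by Eqs. (8) and (10). Hence the limit defining $S^{\rm sp}_\infty$ equals the absolutely convergent series in Eq. (6). Let $\rho\uparrow1$ in Eq. (15) and take real parts. Since $(1+z)/(1-z)$ is purely imaginary on the unit circle, Eq. (6) follows. ∎

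***Derivation of the second result.***—The proof has four steps. We write $\mathbb E_k$ and $\mathbb P_k$ for conditioning on the history up to time $T_k$.

(i) *Reduction to a single cell.* We have $T_k-k=-M_{T_k}$, and $[M]_{T_k}\le[M]_1+4\kappa T_k$ is integrable. So $T_k-k$ is a square-integrable martingale in $k$. Its increments $\xi_k=T_{k+1}-T_k-1$ satisfy
$$\mathbb E_k\xi_k=0,\qquad V_k:=\tfrac12\mathbb E_k\xi_k^2=\mathbb E_k\int_{T_k}^{T_{k+1}}\frac{a(\psi_t)}t\,dt.$$
Consequently ${\rm var}\,T_{k+1}-{\rm var}\,T_k=2\mathbb EV_k$. As ${\rm var}\,T_k={\rm var}\,\lambda_k$, Eq. (3) becomes
$$\delta I_k=\mathbb E(V_k-V_{k-1}).\tag{16}$$

Suppose that $T_k=\tau\ge1$; the estimates that follow are uniform in $k$. On $[\tau,\tau+r]$, the quadratic variation of $M$ grows by at most $4\kappa r/\tau$. By Eq. (9), $\xi_k>x$ forces $M_{\tau+1+x}-M_\tau<-x$, and $\xi_k<-x$ forces $M_{\tau+1-x}-M_\tau\ge x$. The BDG inequality therefore gives
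$$\mathbb P_k(|\xi_k|>x)\le C\Big(\frac{1+x}{\tau x^2}\Big)^{q/2}.$$
Taking $q=8$ and integrating, we get $\mathbb E_k|\xi_k|^3=O(\tau^{-3/2})$, and hence $V_k=O(\tau^{-1})$.

Let $h$ be smooth on $[1,\infty)$, with $h'''(t)=O(t^{-3})$. Since $T_{k+1}\ge\tau$, Taylor's theorem at $\tau+1$ yields
$$\mathbb E_kh(T_{k+1})=h(\tau+1)+V_k\,h''(\tau+1)+O(\tau^{-9/2}).\tag{17}$$

(ii) *Averaging over the cell.* For a smooth $1$-periodic function $f$ with mean $\bar f$, put
$$J_m[f]=\mathbb E_k\int_{T_k}^{T_{k+1}}\frac{f(\psi_t)}{t^m}\,dt,\qquad F(y)=\int_0^y(f-\bar f).$$
Because $F$ vanishes at the integers, Eq. (14) produces no boundary terms:
$$J_m[f]=\bar f\,J_m[1]+J_{m+1}[mF-af'].$$
Apply this identity four times to $V_k=J_1[a]$, with $f_1=a$ and $f_{m+1}=mF_m-af_m'$. Each step reverses parity, so $\bar f_2=\bar f_4=0$, while $\bar f_1=\kappa$. Direct integration gives
$$F_1=-\frac{a'}{4\pi^2},\qquad F_2=-\frac{a}{4\pi^2}-\frac{a^2}2.$$
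The means of $a^2$, $a'^2$ and $aa'^2$ are $\frac32\kappa^2$, $2\pi^2\kappa^2$ and $2\pi^2\kappa^3$. Therefore
$$\bar f_3=2\overline{F_2}+\overline{a'F_2'}=-\frac{\kappa}{2\pi^2}-2\kappa^2-2\pi^2\kappa^3=-b,\qquad b:=\frac{\kappa}{2\pi^2}\Big(1+\frac2\beta\Big)^2.$$
The remainder $J_5[f_5]$ is $O(\tau^{-5})$, since $\mathbb E_k(T_{k+1}-T_k)=1$. We conclude that
$$V_k=\mathbb E_kH(T_{k+1})-H(\tau)+O(\tau^{-5}),\qquad H(t)=\kappa\log t+\frac b{2t^2}.$$

Now use Eq. (17) with $h=H$. It first shows that $V_k=H(\tau+1)-H(\tau)+O(\tau^{-3})$. Substituting this into the term $V_kH''(\tau+1)$ gives
$$V_k=v(\tau)+O(\tau^{-9/2}),\qquad v(t)=\big[H(t+1)-H(t)\big]\big[1+H''(t+1)\big].\tag{18}$$

(iii) *Two adjacent cells.* Put $u=T_{k-1}+1$ and suppose that $u\ge2$. Apply Eq. (18) at the indices $k-1$ and $k$, and Eq. (17) with $h=v$ at the index $k-1$:
$$\mathbb E_{k-1}(V_k-V_{k-1})=v(u)-v(u-1)+v(u-1)v''(u)+O(u^{-9/2}).$$
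For large $t$, both $v(t)=\kappa/t+\cdots$ and $v(t)-[H(t+1)-H(t)]=-\kappa^2/t^3+\cdots$ are convergent series in $1/t$. Hence
$$\begin{aligned}v(u)-v(u-1)&=\kappa\log(1-u^{-2})+(3b+3\kappa^2)u^{-4}+O(u^{-5}),\\ v(u-1)v''(u)&=2\kappa^2u^{-4}+O(u^{-5}),\end{aligned}$$
and so
$$\mathbb E_{k-1}(V_k-V_{k-1})=-\frac\kappa{u^2}+\frac{3b+5\kappa^2-\kappa/2}{u^4}+O(u^{-9/2}).\tag{19}$$

We average this over $u$, which has mean $k$ and variance ${\rm var}\,\lambda_{k-1}$. By Eq. (11), the event $u<k/2$ has probability $O(k^{-q})$ for every $q$, and $\|V_k\|_2\le\|\xi_k\|_4^2=O(\log k)$. By the Cauchy–Schwarz inequality, this event contributes less than any power of $1/k$ to Eq. (16) and to each moment of $u-k$. On its complement,
$$\frac1{u^2}=\frac1{k^2}-\frac{2(u-k)}{k^3}+\frac{3(u-k)^2}{k^4}+O\Big(\frac{|u-k|^3}{k^5}\Big),\qquad\frac1{u^4}=\frac1{k^4}+O\Big(\frac{|u-k|}{k^5}\Big).$$
The term $2(u-k)/k^3$ has mean zero, and Eq. (11) bounds the remainders. The same splitting gives ${\rm var}\,\lambda_k-{\rm var}\,\lambda_{k-1}=2\mathbb EV_{k-1}=O(1/k)$. Equations (16) and (19) now yield
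$$\delta I_k=-\frac\kappa{k^2}-\frac{3\kappa}{k^4}\Big[{\rm var}\,\lambda_k+\frac16-\frac{5\kappa}3-\frac b\kappa\Big]+O(k^{-9/2}).\tag{20}$$

(iv) *The "$1/6$" relation.* Equation (20) requires ${\rm var}\,\lambda_k$ only up to $o(1)$. Conditioning on $\psi_k$ in Eq. (8) gives
$$\Sigma^2(k)=\mathbb E[M]_k+\mathbb E\big[\{\psi_k\}(1-\{\psi_k\})\big],$$
where $\{y\}$ is the fractional part. By Eq. (13), the last term tends to $\int_0^1y(1-y)\,dy=1/6$.

On the other hand, ${\rm var}\,\lambda_k=\mathbb E[M]_{T_k}$. The difference $|[M]_{T_k}-[M]_k|$ is at most $8\kappa|T_k-k|/k$ if $T_k\ge k/2$, and at most $[M]_k$ otherwise. Its mean tends to zero by Eqs. (10) and (11). Hence, for every $\beta>0$,
$$\Sigma^2(k)={\rm var}\,\lambda_k+\frac16+o(1).\tag{21}$$
Inserting Eq. (21) into Eq. (20) proves Eq. (7). ∎

***Comparison with numerical data.***—The following check of the $\beta$ dependence is not part of the proof. For $\beta=1$, insert the known number variance [1,9] into Eq. (7):
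$$\delta I_k=-\frac1{\pi^2k^2}-\frac6{\pi^4k^4}\Big(\log(2\pi k)+\gamma-\frac{25}{12}-\frac{\pi^2}8\Big)+o(k^{-4}).$$
The constant $-25/12-\pi^2/8$ differs from the value $-11/6$ displayed for $\beta=1$ in Eq. (3.26) of Ref. [20]. Summing Eq. (3) twice, and fixing the constants of summation by Eq. (21), we find
$$\Sigma^2(k)-{\rm var}\,\lambda_k-\frac16=\frac{2}{\pi^4k^2}\Big(\log(2\pi k)+\gamma-1-\frac{5\pi^2}{24}\Big)+o(k^{-2}).$$
The main term equals $2.69\times10^{-5}$ at $k=50$ and $8.14\times10^{-6}$ at $k=100$. Both values agree, to the digits shown, with the Fredholm determinant computations tabulated in Ref. [9]. The constant $-11/6$ would give $1.12\times10^{-5}$ at $k=100$.
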